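# Asymptotic normality and confidence bands under the local pivotal method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local pivotal method draws spatially well spread samples with prescribed inclusion probabilities by letting nearest neighbours compete. It is widely used but has lacked a limit theory, because the competing pairs depend on the outcomes of earlier competitions. For its standard version, LPM2, we prove that the Horvitz–Thompson estimator is asymptotically normal, with a polynomial Berry–Esseen bound, and we extend the result to mean curves. The population is non-random, the sampling fraction may vanish, and the estimator may converge faster than $n^{-1/2}$. We also bound the variance for arbitrary populations. Under a trend-plus-noise model we construct a covariance estimator that is uniformly consistent whichever component dominates. Gaussian simulation from this estimator gives simultaneous confidence bands with exact asymptotic coverage. An example shows that asymptotic normality can fail for the mutual nearest neighbour version, LPM1.

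## 1. Introduction

Nearby units of a spatial population tend to be alike, so a survey gains precision when its sample is spread out. The local pivotal method of Grafström, Lundström and Schelin [10] achieves this by applying the pivotal step of Deville and Tillé [7] to nearest neighbours. It accommodates unequal probabilities and any number of spreading variables, and it has been applied in the Swedish national forest inventory [12]. Confidence intervals are usually computed from a normal approximation and a nearest neighbour variance estimator [11]. The support for this practice comes from simulation. To our knowledge, no central limit theorem has been proved for the method, and no consistent variance estimator is known.

The available limit theorems concern designs whose dependence structure is fixed in advance. Hájek [13] treats rejective sampling, and Barabesi and Franceschi [1] treat tessellation stratified sampling. The closest work is that of Chauvet and Le Gleut [5], who prove asymptotic normality for pivotal sampling along a fixed ordering and give a conservative variance estimator. The strong negative dependence proved by Brändén and Jonasson [2] also concerns prescribed pairings. In the local method, the winner of one competition determines who meets whom later, and this influence can propagate. Conditions on low-order inclusion probabilities cannot by themselves establish normality [6]. Our first contribution is a design-based central limit theorem for LPM2, together with variance bounds that quantify the gain from spreading.

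When each unit carries a curve, such as a growth or consumption profile, one wants a band for the whole mean curve. Cardot, Degras and Josserand [4] developed a scheme for this purpose. They smooth the observations by local polynomials, obtain tightness from maximal inequalities, and calibrate the band by simulating a Gaussian process conditionally on an estimated covariance. They assume the univariate central limit theorem, a sampling fraction bounded away from zero, and pairwise inclusion covariances of order $1/n$. Spatially balanced designs are built to violate the last condition. Our second contribution is to carry their scheme over to the local pivotal method. We smooth in space rather than in time, and we simulate along the recorded sequence of competitions. The resulting bands adapt to the unknown rate of convergence.

The main difficulty is to show that the conditional variance accumulated by the algorithm concentrates. We run the algorithm in continuous time and show that the undecided units thin out at nearly the same speed everywhere. Consequently, a local change in the randomness has only a local effect until most of the variance has been accumulated. Several ingredients come from elsewhere. The martingale representation of the variance is used for the cube method by Breidt and Chauvet [3], and the negative correlation argument goes back to Srinivasan [17]. Our packing argument resembles one used for stable matchings [15]. Bounds on the spread of influence are standard for random sequential packing [16].

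Section 2 describes the design and the estimators. Section 3 states the asymptotic results. Section 4 gives examples on the role of the assumptions, and Section 5 discusses what remains open. The proofs are in the Appendix.

## 2. Notations and estimators

Each unit $k$ of the population $U=\{1,\dots,N\}$ has a known location $x_k\in[0,1]^d$, a known inclusion probability $\pi_k\in(0,1)$, and a curve $X_k\in C[0,1]$. The locations are distinct and $n=\sum_k\pi_k$ is an integer. We estimate $\mu_N=N^{-1}\sum_kX_k$.

### 2.1. The local pivotal method and the Horvitz–Thompson estimator

The algorithm updates a vector $p$, initially equal to $\pi$. Unit $k$ is *undecided* while $0<p_k<1$. In a *duel* between undecided units $i$ and $j$, put $P=p_i+p_j$. The pair $(p_i,p_j)$ is replaced by
$$(\min(P,1),\ \max(P-1,0))$$
or by the same two numbers in reverse order, with probabilities that preserve expectations. The increment $\eta$ of $p_i$ is centred and has variance
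$$\delta=\min\{p_ip_j,\ (1-p_i)(1-p_j)\}.$$
Exactly one of the two units becomes decided, unless $P=1$. In that case both are decided and one is selected.

In LPM2, the *initiator* $i$ is uniform among the undecided units, and its opponent $j$ is uniform among the other undecided units nearest to $i$. In LPM1, the duel takes place only if $i$ is also a nearest undecided neighbour of $j$. After at most $N$ duels, $p$ is the vector $(I_k)$ of membership indicators of a sample $s$ of size $n$. The design is LPM2 unless stated otherwise.

For the $a$th duel, write $i_a,j_a,\eta_a,\delta_a$ for these quantities and $\ell_a=|x_{i_a}-x_{j_a}|$ for its length. Put
$$z_k=\frac{nX_k}{N\pi_k},\qquad D_a=z_{i_a}-z_{j_a}.$$
With equal probabilities, $z_k=X_k$. The Horvitz–Thompson estimator $\hat\mu_N=n^{-1}\sum_{k\in s}z_k$ satisfies
$$\hat\mu_N(t)-\mu_N(t)=\frac1n\sum_a\eta_aD_a(t),\tag{1}$$
which is a sum of martingale differences.

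### 2.2. Covariance estimation

The conditional mean of $p_kp_l$ is unchanged by a duel, except that it drops by $\delta$ when $k$ meets $l$. With $\pi_{kl}=\mathbb E(I_kI_l)$, it follows that
$$w_{kl}:=\pi_k\pi_l-\pi_{kl}=\mathbb E\sum_{a:\{i_a,j_a\}=\{k,l\}}\delta_a\in[0,\pi_k\pi_l],\qquad \sum_{l\ne k}w_{kl}=\pi_k(1-\pi_k).\tag{2}$$
The design covariance of $\hat\mu_N$ is therefore
$$\Gamma_N(t,t')=\frac1{n^2}\mathbb E\sum_a\delta_aD_a(t)D_a(t')=\frac1{n^2}\sum_{k<l}w_{kl}(z_k-z_l)(t)\,(z_k-z_l)(t').\tag{3}$$

The usual unbiased estimators divide by $\pi_{kl}$, which is unknown and can be very small or zero. The duels can be recorded, but $D_a$ generally involves unsampled units. We recover it by local linear smoothing.

Partition $[0,1]^d$ into cubes of side $h=1/\lceil n^{3/(4d)}\rceil$. In each cube $H$, regress $z_k(t)$ on $(1,x_k)$ by least squares over the sampled units, taking the minimum norm solution if needed. Let $\hat g_H(t)$ be the slope and $\hat e_k(t)$ the residuals. If $x_{i_a}\in H$, set $\hat D_a(t)=\hat g_H(t)\cdot(x_{i_a}-x_{j_a})$. Our estimator is
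$$\hat\Gamma_N(t,t')=\frac1{n^2}\Big\{\sum_a\delta_a\hat D_a(t)\hat D_a(t')+\sum_{k\in s}(1-\pi_k)\hat e_k(t)\hat e_k(t')\Big\}.\tag{4}$$
It is nonnegative definite and is computed from a single run of the algorithm.

## 3. Asymptotic theory

We consider a sequence of populations with $d$ fixed. The letters $c$ and $C$ denote positive constants that do not depend on $N$. Fix $\beta\in(1/2,1]$, and let $\|g\|_\beta$ be the supremum norm of a curve $g$ plus its Hölder seminorm of order $\beta$.

**(A1)** (*Sampling design*) $n\to\infty$, $\log\log N=o(\log n)$, and $cn/N\le\pi_k\le Cn/N$ for all $k$.

**(A2)** (*Locations*) Every axis-parallel cube in $[0,1]^d$ of side $u\ge n^{-4/(5d)}$ contains between $cNu^d$ and $CNu^d$ units.

**(A3)** (*Trajectories*) For a fixed $\alpha\in[0,d/2)$ and a sequence $\lambda_N>0$,
$$\|z_k-z_l\|_\beta\le C\lambda_N\big(1+n^{1/d}|x_k-x_l|\big)^\alpha\qquad\text{for all }k,l.$$

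Assumption (A1) allows a fixed sampling fraction, and also allows $N$ to exceed every power of $n$. Assumption (A2) holds for regular grids. It holds with probability tending to one for independent locations whose density is bounded away from zero and infinity.

In (A3), $\lambda_N$ is the size of the variation between units at the spacing of the sample. The choice $\alpha=0$, $\lambda_N=1$ covers all curves bounded in $\|\cdot\|_\beta$, with no spatial structure. Curves that depend on location in an $\alpha$-Hölder way are covered with $\lambda_N=n^{-\alpha/d}$.

### 3.1. Limit distribution of the Horvitz–Thompson estimator

The first result needs none of the assumptions above.

**Theorem 1.** *Under LPM1 or LPM2, suppose that $|z_k(t)-z_l(t)|\le|x_k-x_l|^\rho$ for all $k,l$, where $0<\rho\le1$. Then, with $C$ depending only on $d$ and $\rho$,*
$$\operatorname{Var}\hat\mu_N(t)\le C\begin{cases}n^{-1-2\rho/d},&2\rho<d,\\ n^{-2}\log(2n),&2\rho=d,\\ n^{-2},&2\rho>d.\end{cases}$$

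Now set
$$Z_N=\frac{\sqrt n}{\lambda_N}(\hat\mu_N-\mu_N),\qquad\gamma_N=\frac n{\lambda_N^2}\Gamma_N,$$
so that $\gamma_N$ is the covariance of $Z_N$. Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** *Assume (A1)–(A3). There is $c_*>0$, depending only on $d$ and $\alpha$, for which the following statements hold.*

*(i) Uniformly in $t,t'$,*
$$\mathbb E\Big|\frac1{n\lambda_N^2}\sum_a\delta_aD_a(t)D_a(t')-\gamma_N(t,t')\Big|\le Cn^{-c_*}.$$

*(ii) If $\gamma_N(t,t)\ge c$, then*
$$\sup_y\Big|\mathbb P\Big(\frac{\hat\mu_N(t)-\mu_N(t)}{\Gamma_N(t,t)^{1/2}}\le y\Big)-\Phi(y)\Big|\le Cn^{-c_*}.$$

*(iii) The functions $\gamma_N$ are uniformly bounded and equicontinuous. Along any subsequence on which $\gamma_N\to\gamma$, the process $Z_N$ converges weakly in $C[0,1]$ to a centred Gaussian process with covariance $\gamma$.*

The only randomness in Theorem 2 is that of the design. For a bounded scalar variable, part (ii) gives normality under the usual requirement that the variance be of order $1/n$.

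Part (i) is the core of the result, and its proof has three steps. We stop the algorithm when few units remain undecided, show that all duels up to that time are short, and bound the effect of resampling the randomness in one small region.

### 3.2. Uniform consistency of the covariance estimator

Neighbours are rarely sampled together, so estimating their differences calls for some structure. We use the following model.

**(A4)** (*Trend and noise*) $d\ge2$ and $z_k=f(x_k,\cdot)+e_k$. The map $x\mapsto f(x,\cdot)$ is twice continuously differentiable for the norm $\|\cdot\|_\beta$, with first and second derivatives bounded by $C$. The curves $e_k$ are centred, mutually independent and independent of the duels. They satisfy $\|e_k\|_\beta\le C\lambda_N$, where $\lambda_N\ge n^{-\alpha/d}$ for a fixed $\alpha\in[0,1]$ with $\alpha<d/2$.

The $e_k$ need not be identically distributed and may vanish. Under (A4), assumption (A3) holds for every realization of $e=(e_k)$. We continue to write $\Gamma_N$ and $\gamma_N$ for the design covariances given $e$, and we put $\hat\gamma_N=n\hat\Gamma_N/\lambda_N^2$.

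**Theorem 3.** *Assume (A1), (A2) and (A4). Then*
$$\sup_{t,t'}|\hat\gamma_N(t,t')-\gamma_N(t,t')|\to0$$
*in probability, jointly over the design and the model.*

The estimator (4) does not involve $\lambda_N$. Its first term captures the variance due to the trend, and its second term the variance due to the noise.

### 3.3. Confidence bands

Let $\xi_a,\xi_k'$ be independent standard normal variables, independent of the data. Given the data, the process
$$\hat G_N(t)=\frac1n\Big\{\sum_a\sqrt{\delta_a}\,\hat D_a(t)\xi_a+\sum_{k\in s}\sqrt{1-\pi_k}\,\hat e_k(t)\xi_k'\Big\}$$
is Gaussian with covariance $\hat\Gamma_N$. Fix $\varepsilon\in(0,1)$. Let $\hat c$ be the conditional $(1-\varepsilon)$-quantile of $\sup_t|\hat G_N(t)|/\hat\Gamma_N(t,t)^{1/2}$, with $0/0=0$. This is the calibration of [4], applied to (4). We need one more condition.

**(A5)** (*Nondegeneracy*) $\inf_t\mathbb E\gamma_N(t,t)\ge c$.

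**Theorem 4.** *Assume (A1), (A2), (A4) and (A5). Then, in probability,*
$$\mathbb P\Big(|\hat\mu_N(t)-\mu_N(t)|\le\hat c\,\hat\Gamma_N(t,t)^{1/2}\ \text{ for all }t\in[0,1]\ \Big|\ e\Big)\to1-\varepsilon.$$

The coverage thus holds with respect to the design for the realized population, and hence also on average over the model.

## 4. Two examples

The first example verifies (A5) in a noisy regime and in a noise-free regime.

**Proposition 1.** *Assume (A1), (A2) and (A4). Then (A5) holds for large $N$ in each of the following cases.*

*(i) $\pi_k\le1-c$ and $\operatorname{Var}e_k(t)\ge c\lambda_N^2$ for all $k$ and $t$.*

*(ii) $d\ge3$, the locations form a regular cubic grid, $\pi_k=n/N\to0$, $e_k=0$ and $\lambda_N=n^{-1/d}$. The trend $f$ does not depend on $N$, and $f(\cdot,t)$ is nonconstant for every $t$.*

In case (ii), the order $n^{-1-2/d}$ in Theorem 1 is exact, and the bands have width of order $n^{-1/2-1/d}$.

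The second example shows that the freedom of the initiator in LPM2 matters. In LPM1, a single outcome can determine all later pairings.

**Proposition 2.** *There are populations with $d=1$ that satisfy (A1)–(A3) with $\alpha=0$ and $\lambda_N=1$, and for which, under LPM1, $\gamma_N(t,t)\to1/2$ while $Z_N(t)$ converges in law to the equal mixture of $N(0,1)$ and the point mass at zero.*

## 5. Concluding remarks

We have justified normal approximations and simultaneous bands for LPM2, at fixed or vanishing sampling fractions. The procedure asks only that the duels be recorded when the sample is drawn. Neither second-order inclusion probabilities nor repeated runs of the algorithm are needed.

Some cases remain open. In the plane, our limit theory covers a smooth trend with noise of size $n^{-1/2+\epsilon}$ or larger, for any $\epsilon>0$, but not a smooth trend with no noise. Theorem 1 then gives the bound $n^{-2}\log n$, and we do not know whether the logarithm is necessary. Piecewise smooth variables whose variance comes only from their discontinuities also fall outside the nondegeneracy condition. The exponent $c_*$ is not optimized. Finally, Proposition 2 uses a special configuration, so LPM1 may still be asymptotically normal for randomly placed units.

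## Appendix

Call a sequence of duels *admissible* if each pair is chosen using the past and external randomness, and the opponent is a nearest undecided neighbour of the initiator. The sequence may stop at any stage. The identities in (2) that do not require completion remain valid in this generality: each $p_k$ is a martingale, and $p_kp_l$ is a supermartingale for $k\neq l$. We write $\pi(B)=\sum_{k\in B}\pi_k$.

**Lemma 1.** *Consider an admissible sequence started from any vector $p$. Let $B$ be a set of units lying in a cube of side $R$, and suppose that all duels have length at most $\sqrt d\,R$. Put $S_B=\sum_{k\in B}p_k(1-p_k)$. For $u,v>0$ and $0\le\alpha<d/2$,*
$$\mathbb E\sum_{i_a\in B}\delta_a\le S_B,\qquad\mathbb E\sum_{i_a\in B,\ \ell_a>u}\delta_a\le C(R/u)^d,\tag{5}$$
$$\mathbb E\sum_{i_a\in B}\delta_a(1+\ell_a/v)^{2\alpha}\le C\{S_B+(R/v)^d\}.\tag{6}$$

**Proof.** The sum of $\delta_a$ over the duels involving $k$ is the predictable variation of the $[0,1]$-valued martingale $p_k$. From any stopping time onwards, its conditional mean is at most the current value of $p_k(1-p_k)\le1/4$. This proves the first bound.

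For the second, we may assume $u<\sqrt d\,R$. Suppose that $k$ and $l$ both initiate duels longer than $u$, and that $k$ does so first. At that moment $l$ is undecided, so $|x_k-x_l|>u$. Hence at most $C(R/u)^d$ units of $B$ ever initiate such a duel. Each contributes at most $1/4$ in conditional mean, counting from the moment its first such duel is announced.

Finally,
$$(1+\ell/v)^{2\alpha}\le C+C\sum_{j\ge0}2^{2\alpha j}\mathbf 1\{\ell>2^jv\}.$$
Since $2\alpha<d$, summing the bounds (5) gives (6). ∎

**Proof of Theorem 1.** Lemma 1 with $B=U$ and $R=1$ gives
$$\mathbb E\sum_a\delta_a\mathbf 1\{\ell_a>u\}\le C\min(n,u^{-d}).$$
For every $q>0$, therefore,
$$\mathbb E\sum_a\delta_a\ell_a^q\le Cq\int_0^{\sqrt d}u^{q-1}\min(n,u^{-d})\,du.\tag{7}$$
Take $q=2\rho$ and use (3). ∎

In Lemmas 2 and 4, the $z_k$ are real numbers satisfying
$$|z_k-z_l|\le C(1+n^{1/d}|x_k-x_l|)^\alpha,\qquad0\le\alpha<d/2.\tag{8}$$
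We write $Q(B)=\sum_{i_a\in B}\delta_aD_a^2$ and $Q=Q(U)$.

**Lemma 2.** *In the setting of Lemma 1, start from $p=\pi$ and assume that $nR^d\ge1$ and $\pi(B)\le CnR^d$. Then $\|Q(B)\|_{L^2}\le CnR^d$.*

**Proof.** Put $q_a=\delta_aD_a^2\mathbf 1\{i_a\in B\}$. By (8), $q_a\le CnR^d$. Let $m_a$ be the value of $\sum_{k\in B}p_k$ after duel $a$. Applying (6) from that stage with $v=n^{-1/d}$ shows that
$$\mathbb E\Big(\sum_{b\ge a}q_b\ \Big|\ \text{first $a$ duels}\Big)\le C(m_a+nR^d).$$
Since $Q(B)^2\le2\sum_aq_a\sum_{b\ge a}q_b$, we obtain
$$\mathbb EQ(B)^2\le C\,\mathbb E\big\{Q(B)\big(\max_am_a+nR^d\big)\big\}.$$
At the final stage, $\mathbb Ep_kp_l\le\pi_k\pi_l$ for $k\ne l$ and $\mathbb Ep_k^2\le\pi_k$. Doob's inequality then gives $\mathbb E\max_am_a^2\le4\{\pi(B)^2+\pi(B)\}$. The Cauchy–Schwarz inequality completes the proof. ∎

*Continuous time.* Give the units independent Poisson clocks of rate one. Each ring carries a uniform variable, which decides a duel, and a uniform random ordering of $U$, which breaks ties in distance. When an undecided unit rings, it initiates a duel. The resulting sequence of duels is LPM2. Let $\tau_a$ be the time of duel $a$, and let $M_\tau$ be the number of undecided units at time $\tau$. We use three facts.

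First, $M_\tau$ never equals one, because $\sum_kp_k$ is an integer. Every ring of an undecided unit thus decides at least one unit, and
$$\mathbb EM_\tau\le Ne^{-\tau}.\tag{9}$$

Second, two units that both have $k$ as a nearest undecided neighbour subtend an angle of at least $60^\circ$ at $x_k$. Hence each unit takes part in duels at rate at most a constant $\kappa=\kappa(d)$.

Third, let $L_k$ be the distance from an undecided unit $k$ to its nearest undecided neighbour. The open balls with centres $x_k$ and radii $L_k/2$ are disjoint, so $\sum_kL_k^d\le C$. Hölder's inequality gives
$$\sum_{k\text{ undecided}}L_k\le CM_\tau^{1-1/d}.\tag{10}$$

Let $m=\lceil n^b\rceil$, where $b>0$ is a sufficiently small constant depending only on $d$. Partition $[0,1]^d$ into $m^d$ cubes of side $1/m$, called *cells*, and put
$$\Theta=\log(Nm/n)\le\log N,\qquad r=2\sqrt d/m.$$
We take $n$ large throughout.

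**Lemma 3.** *Assume (A1) and (A2). With probability at least $1-C/m$, every duel up to time $\Theta$ has length at most $r$.*

**Proof.** It suffices to show that every cell contains an undecided unit at time $\Theta$. Indeed, every earlier initiator then has an undecided unit in an adjacent cell. Fix a cell, and put
$$\Lambda=nm^{d+1},\qquad\Theta_0=\max\{0,\log(N/\Lambda)\}.$$
Note that $0\le\Theta-\Theta_0\le(d+2)\log m$.

*First phase.* Suppose that $\Theta_0>0$. Choose a $4m$-Lipschitz function $\varphi$ with values in $[0,1]$ that vanishes outside the interior of the cell and equals one on the concentric cube of side $1/(2m)$. Let $Y_\tau$ be the sum of $\varphi(x_k)$ over the undecided units. By (A2), $Y_0\ge cNm^{-d}$.

At duel $a$, $Y$ decreases by at most
$$\varphi(x_{i_a})+4m\ell_a+\mathbf 1\{\text{both units become decided}\}.$$
The indicator equals one at most $n$ times, since a unit is selected on each such occasion. Integration by parts therefore gives
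$$e^{\Theta_0}Y_{\Theta_0}\ge Y_0-\mathcal M-4m\sum_{\tau_a\le\Theta_0}e^{\tau_a}\ell_a-ne^{\Theta_0},$$
where
$$\mathcal M=\sum_{\tau_a\le\Theta_0}e^{\tau_a}\varphi(x_{i_a})-\int_0^{\Theta_0}e^\tau Y_\tau\,d\tau.$$
Each undecided unit initiates duels at rate exactly one, so $\mathcal M$ is a compensated Poisson integral. By (9),
$$\mathbb E\mathcal M^2\le\int_0^{\Theta_0}e^{2\tau}Ne^{-\tau}d\tau\le N^2/\Lambda.$$
By (9), (10) and Jensen's inequality,
$$\mathbb E\sum_{\tau_a\le\Theta_0}e^{\tau_a}\ell_a\le C\int_0^{\Theta_0}e^\tau(Ne^{-\tau})^{1-1/d}d\tau\le CN\Lambda^{-1/d}.$$
Dividing by $N=\Lambda e^{\Theta_0}$, we find
$$Y_{\Theta_0}/\Lambda\ge cm^{-d}-m^{-d-1}-\mathcal R,$$
where $\mathcal R\ge0$ and $\mathbb E\mathcal R\le Cmn^{-1/(2d)}$.

By Markov's inequality, outside an event of probability $Cm^{d+1}n^{-1/(2d)}$, the cell contains at least $cnm^{-d}$ undecided units at time $\Theta_0$. If $\Theta_0=0$, this conclusion follows directly from (A2).

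*Second phase.* Let $K_u$ be the number of undecided units in the cell at time $\Theta_0+u$. Its jumps have size at most two, and its mean rate of decrease is at most $\kappa K_u$. Hence $e^{\kappa u}K_u-K_0$ is the sum of a nondecreasing process and a martingale. Given the state at time $\Theta_0$, the variance of this martingale is at most
$$\int_0^ue^{2\kappa v}\,2\kappa K_0\,dv\le e^{2\kappa u}K_0.$$
By Chebyshev's inequality, the conditional probability that $K_u=0$ is at most $e^{2\kappa u}/K_0$.

Take $u=\Theta-\Theta_0$ and sum over the cells. The total probability of failure is at most
$$Cm^{2d+1}n^{-1/(2d)}+Cm^{2\kappa(d+2)+2d}n^{-1},$$
which is at most $C/m$ when $b$ is small enough. ∎

**Lemma 4.** *Under (A1), (A2) and (8), there is $c_1=c_1(d,\alpha)>0$ such that $\mathbb E|Q-\mathbb EQ|\le Cn^{1-c_1}$.*

**Proof.** Let $Q_\Theta$ be the contribution to $Q$ of the duels up to time $\Theta$.

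*Late duels.* With $v=(m/n)^{1/d}$, we have $1+n^{1/d}\ell\le m^{1/d}(1+\ell/v)$. Apply (6) from time $\Theta$ and use (9) to get
$$\mathbb E(Q-Q_\Theta)\le Cm^{2\alpha/d}(\mathbb EM_\Theta+n/m)\le Cnm^{-(1-2\alpha/d)}.\tag{11}$$

*Truncation.* Run a second algorithm with the same clocks up to time $\Theta$, but ignore a ring whenever no other undecided unit lies within distance $r$. This algorithm is admissible. Let $Q'$ and $Q'(B)$ be its analogues of $Q$ and $Q(B)$. On the event of Lemma 3, $Q'=Q_\Theta$. Lemma 2 with $B=U$ and $R=1$ then yields
$$\mathbb E|Q_\Theta-Q'|\le Cnm^{-1/2}.\tag{12}$$

*Spread of a perturbation.* Fix a cell $F$, and replace the marked clocks of its units by independent copies. Run the truncated algorithm for both sets of clocks, and let $Q''$ be the new value of $Q'$.

Define an increasing set $J_\tau$ of units, initially those of $F$. Whenever a ring produces, in either run, a duel involving a member of $J$, add to $J$ the ringing unit and its opponents in the two runs.

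We claim that units outside $J$ have the same state in both runs. Suppose inductively that this holds before a ring at which no duel involves $J$, and that this ring produces a duel between $i$ and $j$ in one run. Then $i\notin F$, so the ring is common to both runs. Both $i$ and $j$ are undecided in the other run, where $i$ therefore has an opponent $j'\notin J$. Both $j$ and $j'$ are available in both runs, and the tie-breaking order is common, so $j=j'$. The two duels are then identical. This proves the claim, and shows that every duel not common to the two runs has its initiator in $J_\Theta$.

A member $k$ of $J$ takes part in duels at total rate at most $2\kappa$. Each such event adds at most three units, all within distance $2r$ of $x_k$. Consequently,
$$W_\tau=\sum_{k\in J_\tau}\exp\{\operatorname{dist}(x_k,F)/r\}$$
satisfies $\mathbb EW_\Theta\le N\exp(6\kappa e^2\Theta)$.

Take $R=C_1r\log N$ with $C_1$ large, and let $B_F$ be the set of units within distance $R$ of $F$. Markov's inequality gives $J_\Theta\subset B_F$ with probability at least $1-N^{-4}$. On that event,
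$$|Q'-Q''|\le Q'(B_F)+Q''(B_F).$$
In all cases, $|Q'-Q''|\le CNn$. The set $B_F$ lies in a cube of side $3R$, and (A1) and (A2) give $\pi(B_F)\le CnR^d$. Lemma 2 now implies
$$\mathbb E(Q'-Q'')^2\le C(nR^d)^2.$$

*Conclusion.* The Efron–Stein inequality [8] bounds the variance of a function of independent inputs by half the sum of the mean squared changes caused by resampling each input. Applied to the clocks of the $m^d$ cells, it gives
$$\operatorname{Var}Q'\le Cm^d(nR^d)^2\le Cn^2(\log N)^{2d}m^{-d}.$$
By (A1), $\log N=n^{o(1)}$. Combining this bound with (11) and (12) proves the lemma. ∎

We shall use the following maximal inequality, as in [4]. Let $Y$ be a continuous process with values in a Euclidean space, and suppose that $\mathbb E|Y(t)-Y(t')|^2\le C|t-t'|^{2\beta}$. Then
$$\mathbb E\sup_{|t-t'|\le\zeta}|Y(t)-Y(t')|^2\le C'\zeta^{2\beta-1},\tag{13}$$
where $C'$ does not depend on the dimension of the space. Indeed, the largest of the $2^j$ dyadic increments at level $j$ has $L^2$ norm at most $C^{1/2}2^{j(1/2-\beta)}$, and these bounds are summable.

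**Proof of Theorem 2.** Any fixed linear combination of the values $z_k(t)/\lambda_N$ at finitely many times satisfies (8). Part (i) follows from Lemma 4 by polarization.

*Normal approximation.* Let $\sum_a\chi_a$ be a martingale with variance one and predictable variation $V$. The inequality of Heyde and Brown [14] bounds its Kolmogorov distance to $N(0,1)$ by
$$C\Big(\sum_a\mathbb E|\chi_a|^3+\mathbb E|V-1|^{3/2}\Big)^{1/4}.$$
Apply it to the standardized form of (1), in the filtration that reveals each pair before its duel. Since $|\eta_a|\le1$, (A3) gives $|\chi_a|\le Cn^{\alpha/d-1/2}$. The first term is therefore at most $Cn^{\alpha/d-1/2}$. By Lemmas 2 and 4, the second term is at most
$$\{\mathbb E|V-1|\}^{1/2}\{\mathbb E|V-1|^2\}^{1/2}\le Cn^{-c_1/2}.$$
This proves (ii).

*Tightness.* By (A3) and (6), $\mathbb EZ_N(t)^2\le C$ and $\mathbb E|Z_N(t)-Z_N(t')|^2\le C|t-t'|^{2\beta}$. Thus $\gamma_N$ is bounded and equicontinuous, and $Z_N$ is tight by (13).

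Suppose that $\gamma_N\to\gamma$. A linear combination of values of $Z_N$ with positive limiting variance is asymptotically normal by the argument for (ii). One with zero limiting variance tends to zero in probability. The Cramér–Wold theorem gives (iii). ∎

**Proof of Theorem 3.** Write $\lambda=\lambda_N$ and $\bar\gamma_N=\mathbb E\gamma_N$. Let $\gamma_N^f$ be the normalized design covariance obtained when $z_k=f(x_k,\cdot)$. By (2) and (3),
$$\bar\gamma_N(t,t')=\gamma_N^f(t,t')+\frac1{n\lambda^2}\sum_k\pi_k(1-\pi_k)\,\mathbb E\{e_k(t)e_k(t')\}.\tag{14}$$
We show that both $\hat\gamma_N$ and $\gamma_N$ are close to $\bar\gamma_N$.

*Local design matrices.* For $u>-1$ and $B\subset U$, the product $\prod_{k\in B}(1+up_k)$ is a supermartingale. Indeed, a duel within $B$ lowers the mean product of the two factors concerned by $u^2\delta$, and other duels leave the mean unchanged. Hence, for every real $\theta$,
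$$\mathbb E\exp\Big(\theta\sum_{k\in B}I_k\Big)\le\exp\{(e^\theta-1)\pi(B)\}.$$

Divide each smoothing cube $H$ into $4^d$ equal subcubes. Let $\mathcal G$ be the event that every subcube contains between $cnh^d$ and $Cnh^d$ sampled units. As $nh^d\asymp n^{1/4}$, Chernoff's bound with (A1) and (A2) gives $\mathbb P(\mathcal G)\to1$ for suitable constants.

Let $x_H$ be the centre of $H$. An affine function of $(x-x_H)/h$ whose coefficient vector has norm one is bounded away from zero, in absolute value, on one of the corner subcubes. On $\mathcal G$, the Gram matrix of the regressors $(1,(x_k-x_H)/h)$ therefore has all its eigenvalues of order $nh^d$.

*Smoothing error.* Let $\hat\Psi(t)$ be the vector with coordinates
$$\frac{\sqrt{\delta_a}\,\hat D_a(t)}{\lambda\sqrt n},\qquad\frac{\sqrt{1-\pi_k}\,I_k\hat e_k(t)}{\lambda\sqrt n},$$
padded with zeros to dimension $2N$. Then $\hat\gamma_N(t,t')=\hat\Psi(t)\cdot\hat\Psi(t')$. Define $\Psi(t)$ in the same way, with $D_a^f(t)=f(x_{i_a},t)-f(x_{j_a},t)$ in place of $\hat D_a(t)$ and $e_k$ in place of $\hat e_k$.

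Condition on the duels, work on $\mathcal G$, and write $\mathbb E_e$ for expectation over the noise. On each $H$, the trend differs from an affine function by $O(h^2)$. Thus, for $x\in H$,
$$\mathbb E_e|\hat g_H(t)-\nabla_xf(x,t)|^2\le C\Big(h^2+\frac{\lambda^2}{nh^{d+2}}\Big).$$
Taylor's formula then gives
$$\mathbb E_e|\hat D_a(t)-D^f_a(t)|^2\le C\Big(h^2+\frac{\lambda^2}{nh^{d+2}}\Big)\ell_a^2+C\ell_a^4.$$
Each regression projects onto a space of dimension $d+1$, so
$$\mathbb E_e\sum_{k\in s}|\hat e_k(t)-e_k(t)|^2\le C(nh^4+\lambda^2h^{-d}).$$

For $d\ge2$, (7) yields
$$\mathbb E\sum_a\delta_a\ell_a^2\le Cn^{1-2/d}\log n,\qquad\mathbb E\sum_a\delta_a\ell_a^4\le C(n^{1-4/d}+1)\log n.$$
Using $\lambda^2\ge n^{-2\alpha/d}\ge n^{-2/d}$, we conclude that
$$\mathbb E\{\mathbf 1_{\mathcal G}|\hat\Psi(t)-\Psi(t)|^2\}\le C\Big\{h^2+(n^{1/d}h)^{-d-2}+n^{-2/d}+n^{2\alpha/d-1}+n^{2/d}h^4+\frac1{nh^d}\Big\}\log n.\tag{15}$$
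Every term in braces is bounded by a negative power of $n$, so the right side tends to zero.

*Main term.* By (6), $\mathbb E|\Psi(t)|^2\le C$. By Theorem 2(i), the contribution of the duels to $\Psi(t)\cdot\Psi(t')$ differs from $\gamma_N^f(t,t')$ by $o_P(1)$.

The remaining contribution is
$$\frac1{n\lambda^2}\sum_k(1-\pi_k)I_ke_k(t)e_k(t').$$
Given the sample, its variance is at most $C/n$. Its conditional mean has the form $n^{-1}\sum_kI_kv_k$ with $|v_k|\le C$, and so has variance at most $C/n$ by (2) and (3). Its expectation is the second term of (14). Together with (15), this shows that $\hat\gamma_N(t,t')-\bar\gamma_N(t,t')\to0$ in probability.

*Design covariance.* Put
$$b_k=\sum_{l\ne k}w_{kl}(1+n^{1/d}|x_k-x_l|)^\alpha.$$
Then $b_k\le Cn^{\alpha/d}$ by (2), and $\sum_kb_k\le Cn$ by (6). Resampling $e_k$ changes $\gamma_N(t,t')$ by at most $Cb_k/n$. The Efron–Stein inequality gives $\operatorname{Var}\gamma_N(t,t')\le Cn^{\alpha/d-1}\to0$.

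*Tightness.* The vectors $\hat\Psi$ and $\Psi$ are linear in $(f,e)$. Applying the bounds above to increments divided by $|t-t'|^\beta$ gives
$$\mathbb E\{\mathbf 1_{\mathcal G}|\hat\Psi(t)-\hat\Psi(t')|^2\}\le C|t-t'|^{2\beta}.\tag{16}$$
Also $\mathbb E\{\mathbf 1_{\mathcal G}|\hat\Psi(0)|^2\}\le C$. By (13), $\hat\gamma_N$ is asymptotically equicontinuous in probability. The functions $\gamma_N$ and $\bar\gamma_N$ are equicontinuous with a deterministic modulus, because (A3) holds for every $e$. Both pointwise convergences are therefore uniform. ∎

**Proof of Theorem 4.** It suffices to show that every subsequence has a further subsequence along which the conclusion holds. By the Arzelà–Ascoli theorem, we may assume that $\bar\gamma_N\to\gamma$ uniformly, and (A5) gives $\inf_t\gamma(t,t)>0$. By the preceding proof, $\gamma_N$ and $\hat\gamma_N$ converge uniformly to $\gamma$ in probability. Let $G$ be a continuous centred Gaussian process with covariance $\gamma$, which exists by Kolmogorov's criterion.

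Given the data, $\sqrt n\,\hat G_N/\lambda_N$ is Gaussian with covariance $\hat\gamma_N$. Its conditional finite-dimensional laws thus converge in probability to those of $G$. Its conditional increment variance is $|\hat\Psi(t)-\hat\Psi(t')|^2$. Hence (16), (13) and Markov's inequality give conditional asymptotic equicontinuity in probability. It follows that the conditional law of $\sup_t|\hat G_N(t)|/\hat\Gamma_N(t,t)^{1/2}$ converges weakly, in probability, to the law of
$$S=\sup_t|G(t)|/\gamma(t,t)^{1/2}.$$

The supremum norm of a nonzero continuous centred Gaussian process has a distribution function that is continuous and strictly increasing on $[0,\infty)$; see [9]. Therefore $\hat c$ converges in probability to the $(1-\varepsilon)$-quantile of $S$.

Pass to a further subsequence such that, for almost every realization of the noise, $\gamma_N\to\gamma$ and the convergences of $\hat\gamma_N$ and $\hat c$ hold in design probability. For each such realization, Theorem 2(iii) and Slutsky's lemma show that the coverage tends to $1-\varepsilon$. ∎

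**Proof of Proposition 1.** Case (i) follows from (14).

In case (ii), compactness and (A4) provide a constant $c_0>0$ and, for each $t$, a cube $B$ of fixed side on which $|\nabla_xf(\cdot,t)|\ge c_0$. Give each ordered pair $(k,l)$ with $x_k\in B$ and $l\ne k$ the weight $w_{kl}$. By (2), the total weight is at least $c_2n$ for some $c_2>0$.

By (5), the pairs at distance more than $Kn^{-1/d}$ have weight at most $CnK^{-d}$. Choose $K$ so that this is at most $c_2n/3$.

Among the other pairs, consider those for which
$$|\nabla_xf(x_k,t)\cdot(x_l-x_k)|\le\epsilon n^{-1/d}.$$
For fixed $k$, count these points $x_l$ along grid lines parallel to the axis on which the gradient has its largest component. Their total inclusion probability is at most $CK^{d-1}\{\epsilon+(n/N)^{1/d}\}$. Since $w_{kl}\le\pi_k\pi_l$, these pairs have weight at most $c_2n/3$ when $\epsilon$ is small and $N$ is large.

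The remaining pairs have weight at least $c_2n/3$. By Taylor's formula, they satisfy $|f(x_k,t)-f(x_l,t)|\ge\epsilon n^{-1/d}/2$ for large $n$. Formula (3) gives $\gamma_N(t,t)\ge c$, uniformly in $t$. ∎

**Proof of Proposition 2.** Place units $1,\dots,2n-1$ from left to right, each with inclusion probability $1/2$. Let the successive gaps satisfy $g_1<g_2<\dots<g_{2n-2}<1.1g_1$. Add units $A$ and $B$, each with probability $1/4$, at distances $0.9g_1$ and $1.1g_1$ to the left of unit $1$. Scale the configuration to span $[0,1]$. Take curves that are constant in $t$, with
$$z_A=z_B=0,\qquad z_k=(-1)^{\lceil k/2\rceil}\quad(1\le k\le 2n-1).$$
Then (A1)–(A3) hold.

Initially, the only mutual nearest neighbours are $A$ and $B$. Each survives their duel with probability $1/2$ and then carries the value $p=1/2$. Every later duel decides both of its units.

If $A$ survives, the later duels are $(A,1),(2,3),\dots,(2n-2,2n-1)$. In this case $\sum_a\eta_aD_a$ is a sum of $n-1$ independent signs plus a bounded term.

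If $B$ survives, the later duels are $(1,2),(3,4),\dots,(2n-3,2n-2)$ and finally $(2n-1,B)$. All but the last have $D_a=0$, so the sum is bounded.

The limit law and the limiting variance follow from (1). ∎
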